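\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setenumerate{label={\rm(\alph*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Partial regularity by mollification]{$\mathscr{A}$-Quasiconvexity and Partial Regularity by Mollification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J50, 49N60}
\keywords{Partial regularity, $\mathscr{A}$-quasiconvexity, elliptic operators, mean value formula.}

\begin{abstract}
We give a short proof of the theorem of Conti and Gmeineder that the local minimisers of a strongly $\mathscr{A}$-quasiconvex integral of $p$-growth are partially regular precisely when the potential $\A$ is elliptic. The minimiser is compared with its own mollification, the kernel being adapted to the linearised operator. The argument treats all $1<p<\infty$ at once and uses neither Korn inequalities, nor singular integrals, nor the regularity theory for full gradient functionals.
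\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many energies in continuum mechanics see only a part of the gradient of the unknown, for instance its symmetric or its trace-free symmetric part. They fit into the following framework. Let $V,W$ be finite dimensional euclidean spaces, let $\A_1,\dots,\A_n\colon V\to W$ be linear, and put
\[
\A u=\sum_{j=1}^n\A_j\partial_ju,\qquad \A[\xi]=\sum_{j=1}^n\xi_j\A_j\quad(\xi\in\R^n).
\]
The operator $\A$ is \emph{elliptic} if $\A[\xi]$ is injective for all $\xi\neq0$. Fix $1<p<\infty$, a non-empty bounded open set $\Omega\subset\R^n$ and an integrand $F\colon W\to\R$. A map $u\in L^p_\loc(\Omega;V)$ with $\A u\in L^p_\loc(\Omega;W)$ is a \emph{local minimiser} if
\begin{equation}\label{eq:min}
\int_\omega F(\A u)\dif x\le\int_\omega F(\A u+\A\varphi)\dif x
\qquad\text{for all open }\omega\Subset\Omega,\ \varphi\in C_c^\infty(\omega;V).
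\end{equation}

Let $\mathscr{A}$ be an \emph{annihilator} of $\A$, that is, a homogeneous linear differential operator with constant coefficients such that $\ker\mathscr{A}[\xi]=\operatorname{im}\A[\xi]$ for $\xi\ne0$. As in \textsc{Fonseca \& M\"uller} \cite{FM}, a continuous function $G\colon W\to\R$ is \emph{$\mathscr{A}$-quasiconvex} if
\begin{equation}\label{eq:qc}
G(w)\le\int_{(0,1)^n}G(w+\psi)\dif x
\end{equation}
for all $w\in W$ and all $\psi\in C^\infty(\mathbb{T}^n;W)$ with mean zero and $\mathscr{A}\psi=0$. Writing $E(z):=(1+|z|^2)^{p/2}-1$, we assume:
\begin{enumerate}[label={\rm(H\arabic*)}]
\item\label{H1} $F\in C^2(W)$;
\item\label{H2} $|F(z)|\le c(1+|z|^p)$ for some $c>0$ and all $z\in W$;
\item\label{H3} $F-\ell E$ is $\mathscr{A}$-quasiconvex for some $\ell>0$.
\end{enumerate}

\subsection{Partial regularity and the main result}
We call $u$ \emph{partially regular} if there is an open set $O\subset\Omega$ with $\mathscr{L}^n(\Omega\setminus O)=0$ such that $u\in C^{1,\alpha}_\loc(O;V)$ for every $0<\alpha<1$. Our purpose is to give a simple proof of the following result.

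\begin{theorem}[{\textsc{Conti \& Gmeineder} \cite[Thm.~1.1]{CG}}]\label{thm:main}
Let $\mathscr{A}$ be an annihilator of $\A$, let $1<p<\infty$, and let $F$ satisfy \ref{H1}--\ref{H3}. Then {\rm(a)} and {\rm(b)} are equivalent:
\begin{enumerate}
\item $\A$ is elliptic.
\item Every local minimiser is partially regular.
\end{enumerate}
\end{theorem}

The constant rank assumptions stated in \cite{CG} will play no role. The proof shows that one can take for $O$ the set of $L^p$-Lebesgue points of $\A u$.

For $\A=D$, partial regularity is due to \textsc{Evans} \cite{Ev}, and under \ref{H1}--\ref{H3} alone to \textsc{Acerbi \& Fusco} \cite{AF} for $p\ge2$ and \textsc{Carozza, Fusco \& Mingione} \cite{CFM} for $p<2$. The proof in \cite{CG} reduces Theorem~\ref{thm:main} to the last two results. It does so by Korn inequalities for shifted $N$-functions, which are derived from weighted bounds for singular integrals and extrapolation. \textsc{Li \& Rai\c{t}\u{a}} \cite{LR} later treated all constant rank operators by means of local Korn and Caccioppoli inequalities, and \textsc{Franceschini} \cite{Fr} dealt with elliptic operators and linear growth. In the gradient case, \textsc{B\"arlin} et al.\ \cite{BGIK} gave a direct harmonic approximation based on the $L^p$-theory of the Dirichlet problem and Sobolev's embedding.

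None of these results is used here; in particular, the gradient case is proved along the way. Beyond basic real analysis, we quote only the existence of a fundamental solution for a scalar elliptic operator with constant coefficients. Cutting it off produces a smooth kernel $\rho$ and an integrable kernel $K$ with
\begin{equation}\label{eq:intro}
v=\rho*v+K*\big(F''(w_0)\A v-g\big)
\end{equation}
for every $v$ and every $g$ annihilated by the adjoint of $\A$. This one identity takes the place of the Poincar\'e inequality, of harmonic approximation, and of the Campanato and Schauder estimates.

Several ingredients are classical. Comparing a minimiser with its mollification goes back to geometric regularity theory, see \textsc{Schoen \& Simon} \cite{SS} and \textsc{Schoen \& Uhlenbeck} \cite{SU}, and was applied to convex integrals by \textsc{Anzellotti \& Giaquinta} \cite{AG}. Gluing across a well-chosen annulus is \textsc{De Giorgi}'s slicing argument. Lemma~\ref{lem:F} is standard (cf.\ \cite{AF,BGIK}). Lemma~\ref{lem:qmin} is the computation behind the Caccioppoli inequality of \cite{Ev}, phrased as quasiminimality in the sense of \textsc{Giaquinta \& Giusti} \cite{GG}. Identity \eqref{eq:intro} comes from the usual parametrix construction \cite{Ho}. Our contribution is to take the remainder $\rho$ of this parametrix as the mollifier, and to run the whole proof on \eqref{eq:intro}.

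\subsection{Structure of the paper}
Section~\ref{sec:prel} draws the consequences of quasiconvexity that we need, and Section~\ref{sec:mv} establishes \eqref{eq:intro}. In Section~\ref{sec:main} we combine the two into an excess decay estimate and deduce Theorem~\ref{thm:main}.

\section{Preliminary results}\label{sec:prel}

\subsection{Notation}
We write $B_r=B(0,r)$ and $\A^\top=\sum_j\A_j^\top\partial_j$. Constants implicit in $\lesssim$ and $\simeq$ may depend on $\A$, $F$, $p$ and on the parameters $M$, $w_0$ fixed below. Further dependences are shown by subscripts.

The vectors $\A[\xi]b$, with $\xi\in\R^n$ and $b\in V$, are called \emph{pure tensors}. Every map $\A u$ takes values in their span. Restricting $F$ and $\mathscr{A}$, we may therefore assume that $W$ is this span. Then each $w\in W$ is of the form $\sum_j\A_jb_j$, so that $w=\A l$ for a linear map $l\colon\R^n\to V$.

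The function $e(t):=t(1+t)^{p-2}$ is increasing on $[0,\infty)$, and by direct computation
\[
E(z)\simeq |z|\,e(|z|),\qquad \langle E''(y)z,z\rangle\simeq(1+|y|)^{p-2}|z|^2 .
\]
Thus $E$ is convex and $E(y+z)\lesssim E(y)+E(z)$. Moreover $|z|\lesssim\lambda+E(z)/\lambda$ for $0<\lambda\le1$, so for any ball $B$
\begin{equation}\label{eq:L1}
\fint_BE(f)\dif x\le\lambda^2\le1\quad\Longrightarrow\quad\fint_B|f|\dif x\lesssim\lambda .
\end{equation}
We use the same formula for $E$ on $V$. If a kernel $k$ is supported in $B_{1/2}$ and $\|k\|_{L^1}\lesssim1$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\int_{B_{1/2}}E(k*f)\dif x\lesssim\int_{B_1}E(f)\dif x .
\end{equation}

\subsection{Shifted integrands and quasiminimality}
Put $F_w(z):=F(w+z)-F(w)-\langle F'(w),z\rangle$, and define $E_w$ likewise. A \emph{variation} is a compactly supported $\varphi\in L^p(\R^n;V)$ with $\A\varphi\in L^p(\R^n;W)$. By mollification and \ref{H2}, inequality \eqref{eq:min} holds for all variations supported in $\omega$. Ellipticity is not needed in this section.

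\begin{lemma}\label{lem:F}
Let $M>0$ and $|w|\le M$. Then
\begin{enumerate}
\item $\langle F''(w)a,a\rangle>0$ for every pure tensor $a\ne0$;
\item $|F_w'(z)|\lesssim e(|z|)$ for every $z\in W$;
\item $\int E(\A\varphi)\dif x\lesssim\int F_w(\A\varphi)\dif x$ for every variation $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ad (a). Let $G=F-\ell E$ and $a=\A[\xi]b$ with $\xi\in\mathbb{Z}^n\setminus\{0\}$. Insert $\psi=t\cos(2\pi\langle\xi,x\rangle)a$ into \eqref{eq:qc} and expand to second order at $t=0$. This gives $\langle G''(w)a,a\rangle\ge0$, which extends to all $\xi\in\R^n$ by homogeneity and density. Since $E''(w)$ is positive definite, (a) follows.

Ad (b). As $M$ is arbitrary in (a), $F$ is convex along every line whose direction is a pure tensor $a$. For $|a|=1$ and $t=1+|z|$, \ref{H2} thus yields
\[
|\langle F'(z),a\rangle|\le t^{-1}\max_\pm\big(F(z\pm ta)-F(z)\big)\lesssim t^{p-1}.
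\]
These directions span $W$, so $|F'(z)|\lesssim(1+|z|)^{p-1}$. This proves (b) for $|z|\ge1$. For $|z|\le1$ it follows from \ref{H1}.

Ad (c). By mollification and scaling, we may assume that $\varphi\in C_c^\infty((0,1)^n;V)$. The periodic extension of $\A\varphi$ has mean zero and is admissible in \eqref{eq:qc}, whence $\int F_w(\A\varphi)\dif x\ge\ell\int E_w(\A\varphi)\dif x$. Since $1+|w+tz|\simeq1+|z|$ for $\frac12\le t\le1$, we also have
\[
E_w(z)\ge\int_{1/2}^1(1-t)\langle E''(w+tz)z,z\rangle\dif t\gtrsim E(z).\qedhere
\]
\end{proof}

\begin{lemma}[Quasiminimality]\label{lem:qmin}
Let $u$ be a local minimiser, let $|w|\le M$, and let $\varphi$ be a variation supported in a ball $B\Subset\Omega$. Then
\[
\int_BE(\A u-w)\dif x\lesssim\int_BE(\A u-\A\varphi-w)\dif x .
\]
\end{lemma}

\begin{proof}
Put $z=\A u-w$ and $y=z-\A\varphi$. Minimality and $\int\A\varphi\dif x=0$ give $\int_BF_w(z)\dif x\le\int_BF_w(y)\dif x$. Hence, by parts (c) and (b) of Lemma~\ref{lem:F},
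\[
\int_BE(z-y)\dif x\lesssim\int_B\big(F_w(z-y)-F_w(z)+F_w(y)\big)\dif x\lesssim\int_Be(|z|+|y|)\,|y|\dif x .
\]
Let $0<\delta<1$. The last integrand is $\lesssim\delta E(z)$ where $|y|\le\delta|z|$, and at most $C_\delta E(y)$ elsewhere. Since $E(z)\lesssim E(z-y)+E(y)$, we obtain
\[
\int_BE(z)\dif x\lesssim\delta\int_BE(z)\dif x+C_\delta\int_BE(y)\dif x .
\]
For small $\delta$ the first term on the right can be absorbed.
\end{proof}

\section{Elliptic operators and a mean value formula}\label{sec:mv}

We recall the following classical fact. \emph{Let $P$ be a real homogeneous polynomial of degree $m\ge1$ without zeros in $\R^n\setminus\{0\}$. Then there is a real distribution $\Gamma$, smooth away from $0$, such that $P(\partial)\Gamma=\delta_0$ and the derivatives of $\Gamma$ of order $m-1$ are locally integrable functions, homogeneous of degree $1-n$.}

Indeed, \textsc{H\"ormander} \cite[Thm.~7.1.20]{Ho} provides a fundamental solution $\Gamma_0-Q\log|x|$. Here $\Gamma_0$ is smooth away from $0$, $Q$ is a polynomial (zero if $m<n$), and both are homogeneous of degree $m-n$. For $n\ge2$ the logarithm disappears after $m-1$ differentiations. For $n=1$ one takes a multiple of $x_+^{m-1}$.

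\begin{lemma}[Mean value formula]\label{lem:mv}
Let $\A$ be elliptic, and let $L\colon W\to W$ be linear with $\langle La,a\rangle>0$ for all pure tensors $a\ne0$. There are a scalar kernel $\rho\in C_c^\infty(B_1)$ and a kernel $K\in L^1(\R^n;\mathscr{L}(W;V))$, supported in $B_1$, such that
\[
\rho_t:=t^{-n}\rho(\cdot/t),\qquad K_t:=t^{1-n}K(\cdot/t)\qquad(t>0)
\]
have the following properties.
\begin{enumerate}
\item If $v$, $\A v$ and $g$ are locally integrable on an open set $U$ and $\A^\top g=0$, then
\begin{equation}\label{eq:mv}
v=\rho_t*v+K_t*(L\A v-g)\qquad\text{a.e. in }\{x\in U:\operatorname{dist}(x,\partial U)>t\}.
\end{equation}
\item $K-K_\tau$ is smooth for every $0<\tau<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi\ne0$ the matrix $S(\xi)=\A[\xi]^\top L\A[\xi]$ is invertible, because $\langle S(\xi)b,b\rangle>0$ for $b\ne0$. Let $P$ be its determinant and $T$ its adjugate, so that $TS=P\operatorname{Id}$. These are homogeneous polynomials of degrees $m=2\dim V$ and $m-2$. Take $\Gamma$ as above and $\chi\in C_c^\infty(B_1)$ equal to $1$ near $0$, and set
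\[
\rho:=\delta_0-P(\partial)(\chi\Gamma),\qquad K:=T(\partial)\A^\top(\chi\Gamma).
\]
In the second formula, each entry of the matrix operator $T(\partial)\A^\top$, which has order $m-1$, is applied to $\chi\Gamma$. Both kernels are supported in $B_1$ and smooth away from $0$. Near $0$, the kernel $\rho$ vanishes and $K$ is homogeneous of degree $1-n$. Hence $\rho$ is smooth, $K$ is integrable, and $K=K_\tau$ near $0$, which gives (b). Finally,
\[
K*(L\A v-g)=(\chi\Gamma)*T(\partial)\A^\top(L\A v-g)=(\chi\Gamma)*P(\partial)v=v-\rho*v .
\]
This is (a) for $t=1$. For general $t$, apply it to $v(t\,\cdot)/t$ and $g(t\,\cdot)$.
\end{proof}

Note that $\|\rho_t\|_{L^1}=\|\rho\|_{L^1}$ and $\|K_t\|_{L^1}=t\|K\|_{L^1}$. As $\rho$ is scalar, convolution with $\rho_t$ commutes with $\A$.

\section{Excess decay and the proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{An excess decay estimate}
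Let $\A$ be elliptic and fix $w_0\in W$. Put $M=|w_0|+2$ and $L=F''(w_0)$. By Lemma~\ref{lem:F}(a), Lemma~\ref{lem:mv} provides kernels $\rho$ and $K$ for this $L$. For a local minimiser $u$ and $B(x,r)\Subset\Omega$, define the excess
\[
\Phi(x,r,w):=\Big(\fint_{B(x,r)}E(\A u-w)\dif y\Big)^{1/2}.
\]

\begin{proposition}\label{prop:decay}
There is $C_0\ge1$ such that for every $0<\tau\le\frac14$ there is $0<\sigma\le1$ with the following property. If $|w-w_0|\le\sigma$, $0<\lambda\le\sigma$ and $\Phi(x,r,w)\le\lambda$, then some $w'\in W$ satisfies
\[
|w'-w|\le C_0\lambda\qquad\text{and}\qquad\Phi(x,\tau r,w')\le C_0\tau\lambda .
\]
\end{proposition}

\begin{proof}
Passing to $u(x+r\,\cdot)/r$, we may assume that $B(x,r)=B_1$. Let $v=u-l$, where $l$ is linear with $\A l=w$, and put
\[
f=\A v=\A u-w,\qquad \eps=\tau^{n+3},\qquad v_\eps=\rho_\eps*v,\qquad f_\eps=\A v_\eps=\rho_\eps*f .
\]
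By \eqref{eq:L1}, $\|f\|_{L^1(B_1)}\lesssim\lambda$. We stress that the implicit constants do not depend on $\tau$.

\emph{Step 1. Linearisation.} Let $R=Lf-F_w'(f)$. By continuity of $F''$, there is $0<s\le1$, depending on $\tau$, such that $|Lz-F_w'(z)|\le\eps^{n+2}|z|$ whenever $|w-w_0|\le s$ and $|z|\le s$. For $|z|\geq s$, Lemma~\ref{lem:F}(b) gives $|Lz-F_w'(z)|\le C_\tau E(z)$. Choosing $\sigma\le\min\{s,\eps^{n+2}/C_\tau\}$, we get
\begin{equation}\label{eq:R}
\|R\|_{L^1(B_1)}\lesssim\eps^{n+2}\lambda+C_\tau\lambda^2\lesssim\eps^{n+2}\lambda .
\end{equation}

\emph{Step 2. The mollification is uniformly smooth.} Lemma~\ref{lem:F}(b) allows us to differentiate \eqref{eq:min}, which gives the Euler--Lagrange system $\A^\top F_w'(f)=0$. So \eqref{eq:mv} applies with $g=F_w'(f)$ and shows that $v=\rho_{1/4}*v+K_{1/4}*R$ in $B_{3/4}$. We convolve with $\rho_\eps$ and apply $\A$ to find
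\[
f_\eps=\rho_\eps*\rho_{1/4}*f+\A[\nabla\rho_\eps]*K_{1/4}*R\qquad\text{in }B_{1/2}.
\]
Now $\|\rho_\eps*\rho_{1/4}\|_{C^1}\lesssim1$ and $\|\nabla\rho_\eps\|_{C^1}\lesssim\eps^{-n-2}$. Therefore, by \eqref{eq:R},
\begin{equation}\label{eq:C1}
\|f_\eps\|_{C^1(B_{1/2})}\lesssim\|f\|_{L^1(B_1)}+\eps^{-n-2}\|R\|_{L^1(B_1)}\lesssim\lambda .
\end{equation}
We define $w':=w+f_\eps(0)$. Then $|w'-w|\lesssim\lambda$, and after decreasing $\sigma$ we have $|w'|\le M$.

\emph{Step 3. Gluing.} Put $h=(v-v_\eps)/\eps$. By \eqref{eq:mv} with $g=0$, we have $h=\eps^{-1}K_\eps*Lf$. Hence \eqref{eq:jensen} gives
\[
\int_{B_{1/2}}\big(E(h)+E(f-f_\eps)\big)\dif y\lesssim\lambda^2 .
\]
The set $B_{2\tau}\setminus B_\tau$ contains $\lfloor\tau^{-n-2}\rfloor$ disjoint concentric annuli of width $\eps$. One of them, say $\Sigma=B_{t+\eps}\setminus B_t$, thus satisfies
\begin{equation}\label{eq:annulus}
\int_\Sigma\big(E(h)+E(f-f_\eps)\big)\dif y\lesssim\tau^{n+2}\lambda^2 .
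\end{equation}
Take $\eta\in C_c^\infty(B_{t+\eps};[0,1])$ with $\eta=1$ on $B_t$ and $|\nabla\eta|\le2/\eps$. For the variation $\varphi=\eta(v-v_\eps)$, the product rule gives
\[
\A u-\A\varphi-w'=\big(f_\eps-f_\eps(0)\big)+(1-\eta)(f-f_\eps)-\A[\eps\nabla\eta]h\qquad\text{in }B_{t+\eps}.
\]
The first term on the right has norm $\lesssim\tau\lambda$ by \eqref{eq:C1}. The other two vanish in $B_t$ and are controlled on $\Sigma$ by \eqref{eq:annulus}. Lemma~\ref{lem:qmin} on $B_{t+\eps}\supset B_\tau$ now yields
\[
\int_{B_\tau}E(\A u-w')\dif y\lesssim\int_{B_{t+\eps}}E(\A u-\A\varphi-w')\dif y\lesssim\tau^{n+2}\lambda^2 .
\]
Dividing by the volume of $B_\tau$ gives the assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Ad `(b)$\Rightarrow$(a)'. As in \cite{CG}, we use a plane wave. Suppose that $\A[\xi]b=0$ with $\xi\ne0$ and $b\ne0$. Let $\theta\colon\R\to\R$ be continuous and nowhere differentiable, and put $u(x)=\theta(\langle\xi,x\rangle)b$. Then $\A u=0$ in the sense of distributions, so $u$ is a local minimiser by Lemma~\ref{lem:F}(c) with $w=0$. But $u$ is not of class $C^1$ on any non-empty open set.

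\medskip
Ad `(a)$\Rightarrow$(b)'. Let $u$ be a local minimiser. Let $O$ be the set of those $x_0\in\Omega$ for which there is $w_0\in W$ with
\[
\lim_{r\to0}\fint_{B(x_0,r)}|\A u-w_0|^p\dif y=0 .
\]
By Lebesgue's theorem, $\mathscr{L}^n(\Omega\setminus O)=0$. We show that for each $x_0\in O$ and each $0<\alpha<1$, the map $u$ is of class $C^{1,\alpha}$ on a ball $U$ around $x_0$. Such a ball is contained in $O$, so $O$ is open and the theorem follows.

\emph{Iteration.} Fix $\alpha<\beta<1$ and take $C_0$ from Proposition~\ref{prop:decay} for the value $w_0$. Choose $\tau\le\frac14$ with $C_0\tau\le\tau^\beta\le\frac12$, let $\sigma$ be the corresponding threshold, and put $\kappa=\sigma/(2C_0)$. Since $E(z)\lesssim|z|+|z|^p$, there is $r>0$ with $B(x_0,2r)\Subset\Omega$ and
\[
\Phi(x,r,w_0)\le2^{n/2}\Phi(x_0,2r,w_0)\le\kappa\qquad\text{for all }x\in U:=B(x_0,r).
\]
Let $r_j=\tau^jr$. Starting from $w_0(x)=w_0$, we apply Proposition~\ref{prop:decay} inductively with $\lambda=\kappa\tau^{j\beta}$. For each $x\in U$ this produces vectors $w_j(x)$ with
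\begin{equation}\label{eq:iter}
\Phi(x,r_j,w_j(x))\le\kappa\tau^{j\beta},\qquad|w_j(x)-w_0|\le C_0\kappa\sum_{i<j}\tau^{i\beta}\le\sigma .
\end{equation}

\emph{Summation.} From now on, constants may also depend on $\tau$ and $r$. Put $u_j=\rho_{r_j}*u$. By \eqref{eq:mv} with $g=0$, we have $u_j\to u$ in $L^1(U)$ and
\[
d_j:=u_{j+1}-u_j=r_j^{1-n}H(\cdot/r_j)*L\A u\qquad\text{in }U,
\]
where $H=K-K_\tau$ is smooth and supported in $B_1$ by Lemma~\ref{lem:mv}(b). The derivatives of $H$ have integral zero. When evaluating derivatives of $d_j$ at a point $x\in U$, we may therefore replace $\A u$ by $\A u-w_j(x)$. With \eqref{eq:L1} and \eqref{eq:iter} this gives
\[
|D^kd_j(x)|\lesssim r_j^{1-k}\fint_{B(x,r_j)}|\A u-w_j(x)|\dif y\lesssim\tau^{j(1-k+\beta)}\qquad(k=1,2).
\]
Consequently, for $x,y\in U$,
\[
|Dd_j(x)-Dd_j(y)|\lesssim\tau^{j\beta}\min\{1,\tau^{-j}|x-y|\}\le\tau^{j(\beta-\alpha)}|x-y|^\alpha .
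\]
Hence $\sum_j\|Dd_j\|_{C^{0,\alpha}(U)}<\infty$. So $Du_j$ converges in $C^{0,\alpha}(U)$, and $u\in C^{1,\alpha}(U;V)$. \qed

\begin{thebibliography}{99}

\bibitem{AF} E.~Acerbi, N.~Fusco, \emph{A regularity theorem for minimizers of quasiconvex integrals}, Arch. Rational Mech. Anal. 99 (1987), 261--281.

\bibitem{AG} G.~Anzellotti, M.~Giaquinta, \emph{Convex functionals and partial regularity}, Arch. Rational Mech. Anal. 102 (1988), 243--272.

\bibitem{BGIK} M.~B\"arlin, F.~Gmeineder, C.~Irving, J.~Kristensen, \emph{$\mathcal{A}$-harmonic approximation and partial regularity, revisited}, arXiv:2212.12821.

\bibitem{CFM} M.~Carozza, N.~Fusco, G.~Mingione, \emph{Partial regularity of minimizers of quasiconvex integrals with subquadratic growth}, Ann. Mat. Pura Appl. 175 (1998), 141--164.

\bibitem{CG} S.~Conti, F.~Gmeineder, \emph{$\mathscr{A}$-quasiconvexity and partial regularity}, Calc. Var. Partial Differential Equations 61 (2022), no.~215; arXiv:2009.13820.

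\bibitem{Ev} L.~C.~Evans, \emph{Quasiconvexity and partial regularity in the calculus of variations}, Arch. Rational Mech. Anal. 95 (1986), 227--252.

\bibitem{FM} I.~Fonseca, S.~M\"uller, \emph{$\mathcal{A}$-quasiconvexity, lower semicontinuity, and Young measures}, SIAM J. Math. Anal. 30 (1999), 1355--1390.

\bibitem{Fr} F.~Franceschini, \emph{Partial regularity for $BV^{\mathcal{B}}$ minimizers}, arXiv:2310.20002.

\bibitem{GG} M.~Giaquinta, E.~Giusti, \emph{Quasi-minima}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 79--107.

\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{LR} Z.~Li, B.~Rai\c{t}\u{a}, \emph{Partial regularity and higher integrability for $\mathscr{A}$-quasiconvex variational problems}, arXiv:2412.10363.

\bibitem{SS} R.~Schoen, L.~Simon, \emph{A new proof of the regularity theorem for rectifiable currents which minimize parametric elliptic functionals}, Indiana Univ. Math. J. 31 (1982), 415--434.

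\bibitem{SU} R.~Schoen, K.~Uhlenbeck, \emph{A regularity theory for harmonic maps}, J. Differential Geom. 17 (1982), 307--335.

\end{thebibliography}

\end{document}
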